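# DESCENTS AND ROW INSERTION FOR $({\bf 3+1})$-FREE POSETS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Much of the usefulness of the Robinson-Schensted correspondence comes from the fact that a permutation and its recording tableau have the same descents. Sundquist, Wagner, and West [12] extended the correspondence from chains to more general posets, where this property can fail. Chow [3, Theorem 3] proved that it survives for $({\bf 3+1})$-free posets with no induced subposet shaped like the letter N. His proof treats descents and non-descents separately and runs through about a dozen cases. Our aim is to replace that analysis with a single chain of three equivalences.

The idea is to examine a row at the moment *between* two consecutive insertions. Seen from there, the earlier insertion rounds an element down to the row, and the later one rounds an element up. These two roundings are adjoint in every poset. The forbidden subposets matter only when exactly one of the two elements skips the row, and one self-dual lemma covers that situation.

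Section 2 fixes notation. Section 3 contains the proof, and shows that neither hypothesis can be dropped. Section 4, which is independent of section 3, gives a short proof of the other new theorem of [3], concerning the symmetric functions $\xi_\lambda$. Results of [3] are numbered as in its arXiv version.

## 2. Preliminaries

All posets are finite, and $[d]=\{1,\ldots,d\}$. We write $x\parallel y$ when $x$ and $y$ are incomparable. A poset is *$({\bf 3+1})$-free* if no element is incomparable to all three elements of a three-element chain. It is *N-free* if it has no elements $w,z,a,b$ with
$$w<z>a<b,\qquad w\parallel a,\qquad w\parallel b,\qquad z\parallel b.$$
Both conditions are preserved when the order is reversed.

A *sequencing* of a $d$-element poset $P$ is a bijection $s:[d]\to P$, and its *descent set* is
$$D(s)=\{i\in[d-1]\mid s(i)\not<s(i+1)\}.$$
Rows of tableaux are numbered from the top. If $T'$ is an arrangement of $[d]$ in rows, then $D(T')$ is the set of $i$ such that $i+1$ lies in a strictly lower row than $i$. A *$P$-tableau* is a filling of a Ferrers shape with the elements of $P$, each used once, in which rows increase and no entry is greater than the entry directly beneath it.

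For symmetric functions we follow Macdonald [9], with rational coefficients. If a partition $\lambda$ has $r_i$ parts equal to $i$ and $\ell(\lambda)$ parts in all, put $r_\lambda!=\prod_i r_i!$ and $\tilde m_\lambda=r_\lambda!\,m_\lambda$. For $S\subseteq[d-1]$, let $\tilde Q_{S,d}$ be the sum of the monomials $x_{i_1}\cdots x_{i_d}$ with $i_1\le\cdots\le i_d$ and with $i_j<i_{j+1}$ exactly when $j\in S$. These series form a basis of the homogeneous quasi-symmetric functions of degree $d$. Gessel's fundamental quasi-symmetric functions [6] are
$$Q_{S,d}=\sum_{S\subseteq U\subseteq[d-1]}\tilde Q_{U,d}.$$

## 3. Robinson-Schensted and $({\bf 3+1})$-Free Posets

Let $P$ be $({\bf 3+1})$-free, and let $X$ be Stanley's chromatic symmetric function [11] of its incomparability graph. Gasharov [5] showed that the coefficient of $s_\lambda$ in $X$ is the number of $P$-tableaux of shape $\lambda$. Chow [3] pointed out that this would follow from a bijection $s\mapsto(T,T')$ that *respects descents*, meaning that $D(s)=D(T')$. Here $T$ ranges over $P$-tableaux and $T'$ over standard Young tableaux of the same shape. The reason is that $X=\sum_s Q_{D(s),d}$, while $s_\lambda$ is the sum of $Q_{D(T'),d}$ over the standard Young tableaux $T'$ of shape $\lambda$.

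Such bijections have since been constructed by Kim and Pylyavskyy [8] for unit interval orders avoiding two further subposets, and by Celano [1] for posets with no three-element chain. Those papers use different algorithms, and neither class contains the one treated here. We know of no earlier proof of Theorem 1 below other than Chow's.

The Sundquist-Wagner-West algorithm, in the form given in [3], maintains a list of rows. Each row is a chain of $P$ written in increasing order, and all rows start out empty. An element $y$ is inserted into a row $R$ as follows.

1. If $y$ is comparable to every entry of $R$, it replaces the smallest entry greater than $y$. If there is no such entry, $y$ is appended to $R$.
2. If $y$ is incomparable to exactly one entry, it replaces that entry.
3. If $y$ is incomparable to two or more entries, it *skips* $R$, which is left unchanged.

The *output* is the replaced entry, or $y$ itself after a skip. It is inserted into the next row, and so on until something is appended. Given a sequencing $s$, we insert $s(1),\ldots,s(d)$ in turn, each starting at row 1, to obtain $T$. When the insertion of $s(i)$ ends in row $k$, we append $i$ to row $k$ of the recording tableau $T'$.

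**Theorem 1** (Chow). *If $P$ is $({\bf 3+1})$-free and N-free, then $D(s)=D(T')$ for every sequencing $s$ of $P$.*

By [12], the map $s\mapsto(T,T')$ is a bijection onto the pairs described above for a class of posets that includes these (see [3, section 4]). Our proof does not use that fact, or anything else beyond the three rules.

We need a little notation. Let $\infty$ be a symbol greater than every element of $P$, and declare the output of an append to be $\infty$. An element $y$ outside a chain $R$ cuts $R$ into three consecutive, possibly empty segments: the entries less than $y$, those incomparable to $y$, and those greater than $y$.

**Definition.** The *ceiling* $\lceil y\rceil$ is the first entry of $R$ that is not less than $y$, or $\infty$ if there is none. The *floor* $\lfloor y\rfloor$ is the last entry of $R$ that is not greater than $y$, when there is one. We say that $y$ *straddles* $R$ if it is incomparable to at least two entries.

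If the middle segment is nonempty, then it begins at $\lceil y\rceil$ and ends at $\lfloor y\rfloor$. The three rules therefore say that *$y$ skips $R$ if it straddles $R$, and otherwise takes the place of $\lceil y\rceil$ and outputs it.* In the latter case, all entries to the left of that place are less than $y$ and all entries to the right are greater, so the row remains a chain.

Now let $u$ and $y$ lie outside $R$, and suppose that $\lfloor u\rfloor$ exists. The entries less than $y$ are those before $\lceil y\rceil$, and the entries greater than $u$ are those after $\lfloor u\rfloor$. Hence, in any poset,
$$\lfloor u\rfloor<y\iff\lfloor u\rfloor<\lceil y\rceil\iff u<\lceil y\rceil. \tag{3.1}$$
(When $\lceil y\rceil=\infty$, all three statements are true.)

In the two lemmas, $P$ is $({\bf 3+1})$-free and N-free.

**Lemma 1.** *Let $w$ and $z$ lie outside a chain $R$. If $w$ straddles $R$ and $z$ does not, then*
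$$w<z\iff\lfloor w\rfloor<z\qquad\text{and}\qquad z<w\iff z<\lceil w\rceil.$$

*Proof.* Reversing the order exchanges the two assertions, so we prove the first. Put $a=\lceil w\rceil$ and $b=\lfloor w\rfloor$. Then $a<b$, and $w$ is incomparable to both.

Suppose that $b<z$. Then $w$ is comparable to some member of the chain $a<b<z$, necessarily to $z$. Since $z<w$ would give $b<w$, we have $w<z$.

Suppose that $w<z$. Then $z$ is less than neither $a$ nor $b$. As $z$ does not straddle $R$, it is comparable to one of them, so $a<z$. If $b\not<z$, then $z\parallel b$, and $w<z>a<b$ is an induced N. Hence $b<z$. $\square$

**Lemma 2.** *Insert $x$ and then $y$ into a row, with outputs $u$ and $v$ respectively. If $u\ne\infty$, then $x<y$ if and only if $u<v$.*

*Proof.* Let $R$ be the row after the insertion of $x$ and before that of $y$. Neither $u$ nor $y$ belongs to $R$, and we take floors and ceilings in $R$.

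If $x$ did not skip, then it took the place of $u$. So the entries to the left of $x$ are less than $u$, those to the right are greater than $u$, and $x$ is not greater than $u$. This means that $u$ does not straddle $R$ and that $x=\lfloor u\rfloor$. The two insertions thus have mirror-image descriptions:
$$x=\begin{cases}u&\text{if $u$ straddles $R$,}\\ \lfloor u\rfloor&\text{otherwise,}\end{cases}
\qquad\quad
v=\begin{cases}y&\text{if $y$ straddles $R$,}\\ \lceil y\rceil&\text{otherwise.}\end{cases}$$
In particular, $\lfloor u\rfloor$ exists. If both $u$ and $y$ straddle $R$, then $(x,y)=(u,v)$ and there is nothing to prove. If at most one does, then
$$x<y\iff\lfloor u\rfloor<y\iff u<\lceil y\rceil\iff u<v.$$
The middle equivalence is (3.1). The first is a tautology unless $u$ straddles $R$, when it is Lemma 1 with $(w,z)=(u,y)$. The last is a tautology unless $y$ straddles $R$, when it is Lemma 1 with $(w,z)=(y,u)$. $\square$

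*Proof of Theorem 1.* Follow the insertions of $s(i)$ and $s(i+1)$ down to the first row in which at least one of them ends. Let $x$ and $y$ be the respective elements that arrive there. Applying Lemma 2 to each earlier row shows that $s(i)<s(i+1)$ if and only if $x<y$.

If $x$ is appended, it becomes the largest entry of the row. Then $y$ is appended to the same row if $x<y$, and otherwise its insertion continues to a lower row. If $x$ is not appended, then $y$ is, so $i+1$ is recorded above $i$, and Lemma 2 with $v=\infty$ gives $x<y$. Either way, $i+1$ is recorded in a lower row than $i$ exactly when $x\not<y$. $\square$

Lemma 1 is the only place where the hypotheses on $P$ were used, and both are necessary. Suppose that $a<b$ and that $w$ is incomparable to both, and take a sequencing that begins $a,b,w,z$. After three steps the rows are $ab$ and $w$.

- If $a<b<z$ and $w$ form an induced ${\bf 3+1}$, then $z$ is appended to row 1. So $3$ lies in $D(s)$ but not in $D(T')$.
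- If $w<z>a<b$ is an induced N, then $z$ replaces $b$, which replaces $w$, which starts row 3. So $3$ lies in $D(T')$ but not in $D(s)$. This example appears in [3].

Thus rules 1–3 respect descents for all sequencings of a poset if and only if the poset is $({\bf 3+1})$-free and N-free.

## 4. The Symmetric Function Basis $\{\xi_\lambda\}$

For a partition $\lambda$, let $D_\lambda$ be a disjoint union of directed paths with $\lambda_1,\lambda_2,\ldots$ vertices. For a set $F$ of its edges, let $\pi(F)$ be the partition listing the component sizes of the spanning subgraph with edge set $F$. Chow [2, 3] defines
$$\xi_\lambda=\sum_F\frac{\tilde m_{\pi(F)}}{\ell(\pi(F))!},$$
where $F$ runs over all sets of edges of $D_\lambda$.

The *type* of $S\subseteq[d-1]$ is the partition listing the component sizes of the path $1\to2\to\cdots\to d$ after the edges $i\to i+1$ with $i\in S$ are deleted.

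The following is [3, Theorem 4]. It is proved there by inclusion-exclusion, an enumerative lemma from [2], and Doubilet's matrix for the involution $\omega$. A single linear map can replace all three.

**Theorem 2** (Chow). *If $g$ is a symmetric function with*
$$g=\sum_\lambda a_\lambda\xi_\lambda=\sum_{S,d}b_{S,d}Q_{S,d},$$
*then, for each $\lambda\vdash d$, the coefficient $a_\lambda$ is the sum of $b_{S,d}$ over the sets $S\subseteq[d-1]$ of type $\lambda$.*

*Proof.* We may take $g$ homogeneous of degree $d$. Define a linear map $\phi$ on the quasi-symmetric functions of that degree by
$$\phi(\tilde Q_{S,d})=\frac{\tilde m_\lambda}{\ell(\lambda)!},\qquad\text{where }\lambda={\rm type}(S).$$
Since $m_\lambda$ is the sum of the $\ell(\lambda)!/r_\lambda!$ series $\tilde Q_{S,d}$ with $S$ of type $\lambda$, the map $\phi$ fixes $m_\lambda$. It therefore fixes every symmetric function of degree $d$.

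If $S$ has type $\lambda$, then deleting the edges indexed by $S$ leaves a copy of $D_\lambda$. The sets $U\supseteq S$ correspond bijectively to the edge sets $F=\{i\to i+1\mid i\in[d-1]\setminus U\}$ of this copy, and $\pi(F)={\rm type}(U)$. Hence $\phi(Q_{S,d})=\xi_\lambda$, and
$$g=\phi(g)=\sum_S b_{S,d}\,\xi_{{\rm type}(S)}.$$
This holds for every $g$, so the $\xi_\lambda$ with $\lambda\vdash d$ span the symmetric functions of degree $d$. By counting dimensions they form a basis, and we may compare coefficients. $\square$

In $n\ge d$ variables, $\phi$ is the average over all permutations of the variables. So $\xi_\lambda$ is just the symmetrization of $Q_{S,d}$, for any $S$ of type $\lambda$.

## 5. Acknowledgments

Theorems 1 and 2 are Chow's; only the proofs are offered as new. The row-by-row induction and the division of a row into three segments are also in [3]. When $P$ is a chain, Lemma 2 is the one-row step of the classical row bumping lemma [4, section 1.1], and the formula $x=\lfloor u\rfloor$ is Schensted's reverse bumping [10]. The device of substituting a symmetric function for each $Q_{S,d}$ has a precedent for Schur functions in work of Egge, Loehr, and Warrington and of Garsia and Remmel; see [7].
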